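\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{notation}{Notation}
\newtheorem*{convention}{Conventions}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}

\title[Boundary estimates via scalar equations.]{Boundary estimates for the Ricci flow via scalar equations.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53E20; Secondary 35K20}

\begin{document}

\begin{abstract}
We give a short proof of Gianniotis' derivative estimates for Ricci flows on manifolds with boundary, when the conformal class and the mean curvature of the boundary are controlled. The conformal factor of the induced metric satisfies a heat equation on the boundary itself, and this allows us to estimate the components of the metric one at a time with the scalar Schauder estimates. Neither the theory of parabolic systems nor a compactness theorem is needed.
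\end{abstract}

\maketitle

\section{Introduction.}
Along a solution of the Ricci flow equation
$$\frac{\partial}{\partial t}g=-2\Ric(g),$$
bounded curvature implies bounded derivatives of curvature in the interior. This is due to Shi \cite{Shi}; see also \cite[Section 13]{Ham}. We will use it in the following form.

\begin{theorem}[Shi]\label{shi}
Let $g(t)$, $t\in[-S,0]$, be a Ricci flow in dimension $n+1$ with $|\Rm|\le K$. If the ball $B_{g(0)}(q,\rho)$ has compact closure in the interior of the manifold, then $|\nabla^j\Rm|(q,0)\le C(n,j,K,\rho,S)$ for every $j$.
\end{theorem}

Near a boundary, such estimates require boundary conditions. Various conditions have been studied by Shen \cite{Shen}, Cortissoz \cite{Cor}, Pulemotov \cite{Pul}, Chow \cite{Chow} and Jouttij\"arvi \cite{Jou}, and on surfaces by Cortissoz and Murcia \cite{CM}. In \cite{G1}, Gianniotis constructs Ricci flows with two prescribed quantities: the conformal class of the induced metric $g^T$ and the mean curvature $\cH$. Anderson \cite{And08} had shown that these data are elliptic for the Einstein equation.

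The corresponding analogue of Shi's estimates is the main result of \cite{G2}. In the statement, $\cA$ is the second fundamental form and $i_b$ is the boundary injectivity radius. The boundary is $\Lambda$-controlled if, roughly, $g^T$ is conformal and uniformly equivalent to a metric $\gamma$ which is bounded in the parabolic H\"older space of order $l=m+\epsilon$, while $\cH$ is bounded to order $l-1$. See Definition \ref{controlled}.

\begin{theorem}[Gianniotis]\label{main}
Let $M^{n+1}$, $n\ge2$, have compact boundary, and let $(M,g(t),\gamma(t))$, $t\in[0,T]$, be a complete Ricci flow whose boundary is $\Lambda$-controlled in $(0,T]$. Assume that
\begin{enumerate}
\item $|\Rm|\le K$ on $M\times[0,T]$ and $|\cA|\le K$ on $\partial M\times[0,T]$,
\item $i_{b,g(0)}\ge i_0>0$.
\end{enumerate}
Then for each $\tau>0$ there is $C=C(n,\tau,T,\Lambda,l,K,i_0)$ such that, for $1\le j\le m-2$,
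$$|\nabla^j\Rm|\le C\ \text{ on }M\times[\tau,T],\qquad |\nabla^{j+1}\cA|\le C\ \text{ on }\partial M\times[\tau,T].$$
\end{theorem}

In \cite{G2} the integer $m$ is taken large; here any $m\ge4$ is allowed. The condition $n\ge2$ is implicit in \cite{G2}, through its use of \cite[Theorem 3.1]{G1}, and Remark \ref{surfaces} shows that it is necessary.

The proof in \cite{G2}, which is the only one we know of, follows the harmonic radius method of \cite{And90}. It introduces a parabolic radius and obtains regularity below that scale from Solonnikov's theory of parabolic systems, with the complementing condition verified in \cite{G1}. The radius is then bounded from below by passing to a blow-up limit. This requires a semicontinuity theorem for the radius and a compactness theorem for incomplete flows with boundary, which rests on \cite{AKKLT}.

We replace both parts of that argument. First, the boundary value problem can be made triangular. If $g^T=e^{2u}\gamma$, the Gauss equation turns the trace of the Ricci flow equation over $\partial M$ into
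$$n\,\partial_tu-2(n-1)e^{-2u}\Delta_\gamma u=-\Ric(\nu,\nu)+\text{lower order terms},$$
and $\Ric(\nu,\nu)$ can be estimated beforehand from the mean curvature. Five successive scalar Schauder estimates then gain one derivative of the whole metric. Second, we choose a time and a scale at which two derivatives of $\Rm$ and $\cA$ are already bounded. There, good coordinates are a small perturbation of Fermi coordinates, and an interpolation inequality bounds the scale from below. No limit is taken.

Several ingredients come from earlier work. Coordinates solving the heat equation are the ones used in \cite{G2}. The Neumann conditions \eqref{b1} and \eqref{b4}, and the use of $g^{0i}$ and $g_{\alpha\beta}$ as unknowns, are taken from the elliptic theory of Anderson, Katsuda, Kurylev, Lassas and Taylor \cite[Section 2.1]{AKKLT}. The Gauss equation serves as an elliptic equation for $u$ in \cite[Section 5]{G2}, and the symbol of the parabolic operator above appears when the complementing condition is checked in \cite{G1}. The time and scale are chosen by the usual point-picking argument, as in \cite{Ham}.

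Section \ref{prelim} fixes notation and states the linear estimates we use. Theorem \ref{main} is proved in Section \ref{estimates}.

\section{Preliminary definitions.}\label{prelim}
We write $h=g^T$ and let $\nu$ be the inward unit normal. Our signs are $\cA(X,Y)=-\langle\nabla_X\nu,Y\rangle$ and $\cH=\tr_h\cA$, and $\cA$ is differentiated with the connection of $h$. On $\partial M$ we have the standard formulas
\begin{align}
\Delta f&=\Delta_hf+\nabla^2f(\nu,\nu)-\cH\,\nu f,\label{split}\\
R_h&=\tr_h\Ric-\Ric(\nu,\nu)+\cH^2-|\cA|^2,\label{gauss}\\
e^{2u}R_h&=R_\gamma-2(n-1)\Delta_\gamma u-(n-1)(n-2)|du|_\gamma^2,\label{conf}
\end{align}
where $R$ denotes scalar curvature and, in the last line, $h=e^{2u}\gamma$.

\begin{definition}
The boundary injectivity radius $i_{b,g}$ of a complete metric $g$ is the supremum of those $\rho$ for which the normal exponential map takes $\partial M\times[0,\rho)$ diffeomorphically onto the open $\rho$-neighbourhood of $\partial M$.
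\end{definition}

Let $B^+_\rho=\{x\in\mathbb R^{n+1}:|x|<\rho,\ x^0\ge0\}$, let $B_\rho\subset\mathbb R^n$ be its flat face, and put $P^+_\rho=B^+_\rho\times[-\rho^2,0]$ and $P_\rho=B_\rho\times[-\rho^2,0]$. For $s=k+\epsilon$, with $k\ge0$ an integer, $|f|_s$ is the parabolic H\"older norm of \cite{LSU}:
$$|f|_s=\sum_{2a+b\le k}\sup|\partial_t^a\partial^bf|+\sum_{2a+b=k}[\partial_t^a\partial^bf]_{x,\epsilon}+\sum_{k-1\le 2a+b\le k}[\partial_t^a\partial^bf]_{t,\frac{s-2a-b}{2}}.$$
Here $\partial$ stands for spatial derivatives, and the brackets are H\"older seminorms in $x$ and in $t$.

We need the following classical facts about a single linear equation. The leading coefficients are uniformly elliptic, and each resulting bound depends only on the assumed bounds, the ellipticity, the exponents and the domain.

\begin{itemize}
\item[(S1)] \cite[Theorem 8.32 and Corollary 6.3]{GT}. If a metric $\gamma$ on a ball is bounded in $C^{1,\epsilon}$, and $f$ and $\Delta_\gamma f$ are bounded, then $f$ is bounded in $C^{1,\epsilon}$ on smaller balls. If $\Delta_\gamma f$ is also bounded in $C^{0,\epsilon}$, then $f$ is bounded in $C^{2,\epsilon}$ there.
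\item[(S2)] \cite[Theorem IV.5.2]{LSU}. On a cylinder over a smooth bounded domain, let $a^{ij},b^i,F$ be smooth, with $|a^{ij}|_\epsilon$ and $|b^i|_\epsilon$ bounded and $F=0$ near the initial time. Then $\partial_tv-a^{ij}\partial_i\partial_jv-b^i\partial_iv=F$ has a unique solution with zero initial and lateral values. It is smooth, and $|v|_{2+\epsilon}\le C|F|_\epsilon$.
\item[(S3)] \cite[Theorem IV.10.1]{LSU}. Let $s>1$ and let $f$ be a smooth solution of $\partial_tf-a^{ij}\partial_i\partial_jf=F$ on $P_\rho^+$, with $\sup|f|$, $|a^{ij}|_{s-1}$ and $|F|_{s-1}$ bounded. On $P_\rho$, assume either a bound on $|f|_{s+1}$, or bounds on $|b^i\partial_if|_s$ and $|b^i|_s$, where $b^0\ge c>0$. Then $|f|_{s+1}$ is bounded on $P^+_{\rho/2}$. For an equation on $P_\rho$, the same conclusion holds on $P_{\rho/2}$ with no boundary condition.
\end{itemize}

\begin{convention}
We fix an integer $m\ge4$ and numbers $\epsilon\in(0,1)$ and $Q>1$, and set $l=m+\epsilon$. Dependence on $Q$ is not recorded. Latin indices run from $0$ to $n$ and Greek indices from $1$ to $n$. A flow on $[0,T]$ is smooth up to the boundary for $t>0$; at $t=0$ we only need $g$ to be continuous in time.
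\end{convention}

\section{Boundary estimates.}\label{estimates}
We first make the hypothesis on the boundary data precise.

\begin{definition}\label{controlled}
Let $g(t)$ be a Ricci flow on $M$ and $\gamma(t)$ a smooth family of metrics on the compact manifold $\partial M$. The boundary is $\Lambda$-controlled in $(0,T]$ if the following hold.
\begin{enumerate}
\item $g^T=e^{2u}\gamma$ with $|u|\le\log\Lambda$.
\item For each $(p,t_0)\in\partial M\times(0,T]$ and $0<r\le\Lambda^{-1}\min\{1,\sqrt{t_0}\}$ there is a chart of $\partial M$ onto $B_r$, centred at $p$, in which the functions $\tilde\gamma_{\alpha\beta}(y,t)=\gamma_{\alpha\beta}(ry,t_0+r^2t)$ and $\tilde\cH(y,t)=\cH(ry,t_0+r^2t)$ satisfy, on $P_1$,
\begin{equation}\label{data}
Q^{-1}\delta\le\tilde\gamma\le Q\delta,\qquad|\tilde\gamma_{\alpha\beta}|_l\le Q,\qquad|\tilde\cH|_{l-1}\le Q.
\end{equation}
\end{enumerate}
\end{definition}

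Definition 3.1 of \cite{G2} also asks that the charts be $\gamma(t_0)$-harmonic, which we will not use. Most of the work concerns the following situation, which we will reach by rescaling.

\begin{definition}\label{normalized}
A smooth complete Ricci flow $g(t)$, $t\in[-1,0]$, is normalized at $p\in\partial M$ if
\begin{enumerate}
\item $|\nabla^j\Rm|\le1$ and $|\nabla^j\cA|\le1$ for $j=0,1,2$, and $i_{b,g(0)}\ge1$;
\item $g^T=e^{2u}\gamma$ with $|u|\le\log\Lambda$, and $\gamma$, $\cH$ obey the bounds \eqref{data} in a chart $(y^\alpha)$ of $\partial M$ onto $B_1$ centred at $p$.
\end{enumerate}
\end{definition}

\begin{notation}
In Sections \ref{coords}--\ref{reg} the flow is normalized at $p$, and $c,C$ are positive constants depending only on $n,l,\Lambda$. We write $f\in C^s$ to mean that $|f|_s\le C$ on $P_c^+$, or on $P_c$ for a function on the boundary. The radius $c$ will decrease finitely many times.
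\end{notation}

\subsection{Caloric coordinates.}\label{coords}
Extend $(y^\alpha)$ to Fermi coordinates $(y^0,y^\alpha)$ for $g(0)$, so that $y^0$ is the $g(0)$-distance to $\partial M$.

\begin{lemma}\label{fermi}
In the coordinates $y$ we have $g_{ij},g^{ij}\in C^{1+\epsilon}$ and $\Ric_{ij}\in C^\epsilon$.
\end{lemma}

\begin{proof}
We begin on $\partial M$ at $t=0$. By \eqref{gauss}, $R_h$ and $dR_h$ are bounded. By \eqref{conf}, the bounded function $f=\int_0^ue^{(n-2)\xi/2}d\xi$ satisfies
$$2(n-1)\Delta_\gamma f=e^{(n-2)u/2}(R_\gamma-e^{2u}R_h).$$
So (S1) bounds $u$, first in $C^{1,\epsilon}$ and then in $C^{2,\epsilon}$. Thus $h_{\alpha\beta}$ has two bounded derivatives near $p$. Since $\nabla^j\cA$ is bounded for $j\le 2$, so does $\cA_{\alpha\beta}$.

We propagate these bounds by two ordinary differential equations. Let $k\in\{1,2\}$. Wherever $g^{-1}$ and $g,\dots,\partial^{k-1}g$ are bounded, writing out $\nabla^k\Rm$ in coordinates gives
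\begin{equation}\label{lin}
|\partial^k\Rm|+|\partial^k\Ric|\le C(1+|\partial^kg|).
\end{equation}
We have $g(0)=(dy^0)^2+G_{\alpha\beta}\,dy^\alpha dy^\beta$. With a prime for $\partial/\partial y^0$, the Jacobi equation reads
$$G''=\tfrac12G'G^{-1}G'-2\Rm(\cdot,\partial_0,\partial_0,\cdot),\qquad (G,G')|_{y^0=0}=(h,-2\cA).$$
The curvature term is at most $C|G|$, so $G,G^{-1},G',G''$ are bounded for $y^0\le c$. Differentiate the equation once, and then twice, in the variables $y^\alpha$. Each time, \eqref{lin} shows that the right-hand side grows at most linearly in the new derivatives of $(G,G')$, so Gronwall's inequality bounds them. Hence $\partial g$ and $\partial^2g$ are bounded on $B_c^+$ at $t=0$.

The same argument applied to $\partial_tg_{ij}=-2\Ric_{ij}$ bounds $g,g^{-1},\partial g,\partial^2g$ for all $t\in[-1,0]$. Then $\partial\Ric$, $\partial_tg$ and $\partial_t\partial g$ are bounded, and so is $\partial_t\Ric=\Delta\Ric+\Rm*\Ric$. Therefore $g$, $\partial g$ and $\Ric$ are uniformly Lipschitz in $(y,t)$.
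\end{proof}

Let $D_t$ be the time derivative at a fixed point of $M$, and let $\Box=D_t-\Delta_{g(t)}$. We reserve $\partial_t$ for the derivative at fixed coordinates.

\begin{definition}
Time-dependent coordinates $(x^i)$ near $p$, with $x^0\ge0$, are caloric if $\Box x^i=0$, and $x^0=0$, $x^\alpha=y^\alpha$ on $\partial M$.
\end{definition}

On the boundary these are the given coordinates. So there $D_t=\partial_t$, and $\gamma\in C^l$, $\cH\in C^{l-1}$ as before.

\begin{lemma}[Existence of caloric coordinates]\label{exist}
There are smooth caloric coordinates, with range containing some $P_c^+$, in which $g_{ij},g^{ij}\in C^{1+\epsilon}$, $\Ric_{ij}\in C^\epsilon$ and $|\Delta x^0|\le C$.
\end{lemma}

\begin{proof}
Let the bounds of Lemma \ref{fermi} hold on $P^+_{2\rho}$, and fix a smooth domain $\Omega$ with $B_\rho^+\subset\overline\Omega\subset B^+_{2\rho}$. For $0<\theta<\rho/2$ take a smooth cutoff $\chi(t)$ which is $0$ for $t\le-2\theta^2$ and $1$ for $t\ge-\theta^2$, with $|\chi|_\epsilon\le C\theta^{-\epsilon}$. By (S2) we can solve
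$$\Box v^i=\chi\,\Delta y^i\quad\text{on }\Omega\times[-\rho^2,0]$$
with zero initial and lateral values, and $|v|_{2+\epsilon}\le C\theta^{-\epsilon}$. This norm controls $[\partial v]_{t,(1+\epsilon)/2}$, and $v=0$ for $t\le-2\theta^2$. Hence
$$|\partial v|\le C\theta^{-\epsilon}\theta^{1+\epsilon}=C\theta.$$
Fix $\theta$ so that $|\partial v|\le\frac12$. At each time, $x=y+v$ fixes the flat face and is a diffeomorphism from $B_\rho^+$ onto a subset of the half-space containing $B^+_{\rho/2}$. For $t\ge-\theta^2$ we have $\Box x^i=0$, and $\Delta x^0=D_tv^0$ is bounded. The change of coordinates and its inverse belong to $C^{2+\epsilon}$, so they preserve the bounds of Lemma \ref{fermi}.
\end{proof}

\subsection{The scalar equations.}
From now on components refer to caloric coordinates. The chain rule and $\Box x^i=0$ give
$$\Box f=\partial_tf-g^{ij}\partial_i\partial_jf$$
for every function $f$. Set
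$$\phi=\log|\nabla x^0|=\tfrac12\log g^{00},\qquad w=\Delta x^0=D_tx^0.$$
On the boundary, $\nu=e^{-\phi}\nabla x^0=e^{-\phi}g^{0i}\partial_i$.

\begin{lemma}\label{identities}
Throughout the chart,
\begin{equation}\label{heat}
\Box g^{ij}=-2\langle\nabla^2x^i,\nabla^2x^j\rangle,\qquad\Box w=2\langle\Ric,\nabla^2x^0\rangle.
\end{equation}
On the boundary, $w=0$ and
\begin{gather}
\nu\phi=\cH,\label{b1}\\
\Ric(\nu,\nu)=\partial_t\phi-e^{-\phi}\,\nu w,\label{b2}\\
n\,\partial_tu-2(n-1)e^{-2u}\Delta_\gamma u=-\Ric(\nu,\nu)+E,\label{b3}\\
\nu g^{0\alpha}=e^\phi\big(g^{\alpha j}\partial_j\phi-\Delta_hx^\alpha\big)+\cH g^{0\alpha},\label{b4}
\end{gather}
where
$$E=\cH^2-|\cA|^2-\tfrac12\tr_\gamma\partial_t\gamma+e^{-2u}\big((n-1)(n-2)|du|_\gamma^2-R_\gamma\big).$$
\end{lemma}

\begin{proof}
Since $g^{ij}=\langle\nabla x^i,\nabla x^j\rangle$, the flow equation gives
\begin{equation}\label{dt}
D_tg^{ij}=2\Ric(\nabla x^i,\nabla x^j)+\langle\nabla\Delta x^i,\nabla x^j\rangle+\langle\nabla x^i,\nabla\Delta x^j\rangle.
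\end{equation}
By Bochner's formula the right-hand side equals $\Delta g^{ij}-2\langle\nabla^2x^i,\nabla^2x^j\rangle$. This is the first equation in \eqref{heat}. The second is the usual commutation rule $D_t\Delta f=\Delta D_tf+2\langle\Ric,\nabla^2f\rangle$ for $f=x^0$. Dividing the case $i=j=0$ of \eqref{dt} by $2e^{2\phi}$ gives \eqref{b2}.

On the boundary $\Delta x^i=D_tx^i=0$. In particular $w=0$, and \eqref{split} gives $\nabla^2x^i(\nu,\nu)=\cH\,\nu x^i-\Delta_hx^i$. Also $\nabla^2x^0(\nu,\cdot)=d|\nabla x^0|=e^\phi d\phi$. Therefore
\begin{align*}
\nu g^{0i}&=\nabla^2x^0(\nu,\nabla x^i)+e^\phi\,\nabla^2x^i(\nu,\nu)\\
&=e^\phi\big(g^{ij}\partial_j\phi-\Delta_hx^i\big)+\cH g^{0i}.
\end{align*}
For $i=\alpha$ this is \eqref{b4}. For $i=0$ it reads $2e^{2\phi}\nu\phi=e^{2\phi}(\nu\phi+\cH)$, which is \eqref{b1}.

Finally, the $h$-trace of $\partial_t(e^{2u}\gamma)=-2\Ric|_{T\partial M}$ gives
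$$n\,\partial_tu+\tfrac12\tr_\gamma\partial_t\gamma=-\tr_h\Ric.$$
Substituting \eqref{gauss} and then \eqref{conf} yields \eqref{b3}.
\end{proof}

\subsection{Regularity of the metric.}\label{reg}

\begin{lemma}\label{boot}
In the coordinates of Lemma \ref{exist}, $g_{ij},g^{ij}\in C^l$.
\end{lemma}

\begin{proof}
We assume $g,g^{-1}\in C^s$ for some $s\in\{1+\epsilon,\dots,l-1\}$ and prove $g,g^{-1}\in C^{s+1}$. Lemma \ref{exist} starts the induction.

The coefficients of $\Box$ and of $\nu$ belong to $C^s$, and $\nu^0=e^\phi\ge c$. The Hessians $(\nabla^2x^k)_{ij}=-\Gamma^k_{ij}$ and $\cA_{\alpha\beta}=e^{-\phi}\Gamma^0_{\alpha\beta}$ belong to $C^{s-1}$. The functions $\phi$, $g_{\alpha\beta}$ and $g^{0\alpha}$ depend smoothly on the matrix $(g^{ij})$, so \eqref{heat} and the chain rule give
$$\Box\phi,\quad\Box g_{\alpha\beta},\quad\Box g^{0\alpha}\in C^{s-1}.$$
Also $\gamma\in C^{s+1}$ and $\cH\in C^s$, because $s+1\le l$. We now apply (S3) five times.

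\begin{enumerate}
\item By \eqref{b1}, $\nu\phi\in C^s$. Hence $\phi\in C^{s+1}$.

\item Let $s'=\max\{s-2,\epsilon\}\le s-1$. Then $\Ric\in C^{s'}$, by Lemma \ref{exist} if $s=1+\epsilon$ and by the induction hypothesis otherwise. So $\Box w\in C^{s'}$. As $w$ is bounded and vanishes on the boundary, $w\in C^{s'+2}\subset C^s$. With step (1), equation \eqref{b2} now gives $\Ric(\nu,\nu)\in C^{s-1}$.

\item Since $e^{2u}=g_{11}/\gamma_{11}$, we have $u\in C^s$. So the right-hand side of \eqref{b3}, and the first order terms on its left, belong to $C^{s-1}$. The equation is uniformly parabolic on $P_c$ because $n\ge2$. Hence $u\in C^{s+1}$, and so $h=e^{2u}\gamma\in C^{s+1}$.

\item The boundary value of $g_{\alpha\beta}$ is $h_{\alpha\beta}$. Hence $g_{\alpha\beta}\in C^{s+1}$.

\item The term $\Delta_hx^\alpha$ involves only $h$ and $\partial h$. By steps (1) and (3), the right-hand side of \eqref{b4} belongs to $C^s$. Hence $g^{0\alpha}\in C^{s+1}$.
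\end{enumerate}

These components determine the metric: $g^{00}=e^{2\phi}$, and the $n\times n$ matrix $(g^{\alpha\beta}-g^{0\alpha}g^{0\beta}/g^{00})$ is the inverse of $(g_{\alpha\beta})$. Thus $g^{-1}$ and $g$ belong to $C^{s+1}$.
\end{proof}

\subsection{Controlling the collar.}
The hypothesis on $i_b$ must be carried to positive times. For this the uniform equivalence of the metrics is enough.

\begin{lemma}\label{collar}
Let $\partial M$ be compact, $K,L\ge1$, and let $g_0,g$ be complete metrics on $M$ with $L^{-2}g_0\le g\le L^2g_0$. If $i_{b,g_0}\ge i_0$, $|\Rm(g)|\le K$ and $|\cA(g)|\le K$, then $i_{b,g}\ge i_1(K,L,i_0)>0$.
\end{lemma}

\begin{proof}
Write $\iota=i_{b,g}$ and $d=\dist_g(\cdot,\partial M)$. By Jacobi field comparison, the normal geodesics of $g$ have no focal points before some length $\rho(K)>0$. Put $\lambda=\min\{i_0/2,(8KL^3)^{-1}\}$ and suppose, for a contradiction, that $\iota<\min\{\rho,\lambda/(2L)\}$.

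We start as in Klingenberg's lemma. A cut point $z$ of $\partial M$ with $d(z)=\iota$ is not focal, so two shortest segments join it to $\partial M$. They leave $z$ in opposite directions. Otherwise, moving $z$ slightly along their bisector would give a point reached by two normal geodesics shorter than $\iota$.

From a point of $\partial M$ nearest to $z$, follow the $g_0$-normal geodesic for $g_0$-length $\lambda$ to a point $z'$. Then
$$d(z')\ge\lambda/L,\qquad b:=\dist_g(z,z')\le\iota+L\lambda\le2L\lambda.$$
Let $\sigma:[0,b]\to M$ be a unit speed shortest path from $z$ to $z'$, and let $f=d\circ\sigma$, so that $f\le\iota+b\le1$. Shortest paths in a smooth Riemannian manifold with boundary are $C^1$ \cite{AA}. Let $a$ be the last parameter at which $\sigma$ meets $\partial M$, or $a=0$ if there is none. In both cases
$$f(a+\xi)\le\iota+o(\xi)\quad\text{as }\xi\downarrow0.$$
In the first case this holds because $\sigma$ is tangent to $\partial M$ at $a$. In the second it follows from the first variation formula, since $\sigma'(0)$ makes an angle of at most $\pi/2$ with one of the two segments.

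On $(a,b)$ the path $\sigma$ is an interior geodesic. Apply the second variation formula to a shortest segment from $\sigma(\xi)$ to $\partial M$, with a variation field whose normal part is parallel. It gives $f''\le K+Kf\le2K$ in the barrier sense. So $f(\xi)-K(\xi-a)^2$ is concave on $[a,b]$, and
$$\frac\lambda L\le f(b)\le\iota+Kb^2<\frac{\lambda}{2L}+4KL^2\lambda^2\le\frac\lambda L,$$
a contradiction.
\end{proof}

\subsection{Curvature bounds.}
Now let the flow be as in Theorem \ref{main}. We may assume $K\ge1$ and $\tau\le T$. Constants may depend on all the quantities listed in that theorem. Lemma \ref{collar}, with $L=e^{nKT}$, gives $i_{b,g(t)}\ge i_1$ for all $t$. Put
$$r_0=\min\Big\{\frac1K,\ i_1,\ \frac1\Lambda,\ \frac{\sqrt\tau}{2\Lambda}\Big\},$$
so that $r_0^2\le\tau/4$. For $t>0$ define
$$\Theta(t)=\max_{j=1,2}\ \max\Big\{\sup_M|\nabla^j\Rm(g(t))|^{\frac1{j+2}},\ \sup_{\partial M}|\nabla^j\cA(g(t))|^{\frac1{j+1}}\Big\}.$$
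This quantity scales as the inverse of a length.

\begin{lemma}\label{scale}
Let $t_0\in[\tau/2,T]$ and $0<r\le r_0$, and suppose that $r\Theta\le1$ on $[t_0-r^2,t_0]$. Then at time $t_0$
\begin{equation}\label{high}
|\nabla^j\Rm|\le Cr^{-j-2},\qquad|\nabla^{j+1}\cA|\le Cr^{-j-2}\qquad(1\le j\le m-2),
\end{equation}
and moreover
\begin{equation}\label{gain}
r\,\Theta(t_0)\le Cr^{\epsilon/16}.
\end{equation}
\end{lemma}

\begin{proof}
Replace $g$ and $\gamma$ by $r^{-2}g(t_0+r^2t)$ and $r^{-2}\gamma(t_0+r^2t)$, $t\in[-1,0]$. This multiplies the mean curvature by $r\le1$, and now $|\Rm|,|\cA|\le Kr\le1$. By the hypothesis and the choice of $r_0$, the new flow is normalized at every boundary point. We work at $t=0$.

By Lemma \ref{boot}, each boundary point is the centre of a chart onto $B_c^+$ in which $g$ and $g^{-1}$ are bounded in $C^{m,\epsilon}$. These charts cover $\{d\le4c'\}$ for a uniform $c'>0$, where $d$ is the distance to $\partial M$. In them $\Rm$ is bounded in $C^{m-2,\epsilon}$ and $\cA$ in $C^{m-1,\epsilon}$. On $\{d\ge c'\}$, Theorem \ref{shi} bounds each derivative of $\Rm$. Scaling back gives \eqref{high}.

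For \eqref{gain} we use that $\Rm$ and $\cA$ are small. Since $m\ge4$, the interpolation inequality
$$\|f\|_{C^2}\le C\|f\|_{C^0}^{\frac{\epsilon}{2+\epsilon}}\|f\|_{C^{2,\epsilon}}^{\frac{2}{2+\epsilon}}$$
applies to their components in the charts. There it gives $|\nabla^j\Rm|,|\nabla^j\cA|\le Cr^{\epsilon/4}$ for $j=1,2$. In the interior, Taylor's formula along geodesics gives
$$|\nabla Z|(q)\le C\Big(\rho^{-1}\sup_{B(q,\rho)}|Z|+\rho\sup_{B(q,\rho)}|\nabla^2Z|\Big)$$
for any tensor $Z$ and $\rho<d(q)$. Taking $Z=\Rm$ and $\rho=c'r^{1/2}$, we get $|\nabla\Rm|\le Cr^{1/2}$ on $\{d\ge2c'\}$. Taking $Z=\nabla\Rm$ and $\rho=c'r^{1/4}$, we get $|\nabla^2\Rm|\le Cr^{1/4}$ on $\{d\ge3c'\}$. All the exponents in the definition of $\Theta$ are at least $\frac14$, so \eqref{gain} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The number
$$N=\sup_{t\in[\tau/2,T]}(t-\tau/2)^{1/2}\,\Theta(t)$$
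is finite, by smoothness on a compact neighbourhood of $\partial M$ and by Theorem \ref{shi} outside it. We claim that $N\le C$, and may assume $N\ge\max\{1,\sqrt T/r_0\}$.

Choose $t_0$ so that $D=(t_0-\tau/2)^{1/2}$ satisfies $D\,\Theta(t_0)\ge N/2$, and let $r=D/(2N)$. Then $r\le r_0$ and $r\le D/2$. For $t\in[t_0-r^2,t_0]$ we therefore have $(t-\tau/2)^{1/2}\ge D/2$, and so $\Theta(t)\le2N/D=1/r$. By \eqref{gain},
$$\tfrac14\le r\,\Theta(t_0)\le Cr^{\epsilon/16}.$$
Thus $r\ge c$, and $N\le\sqrt T/(2c)$ as claimed.

It follows that $\Theta\le C_1$ on $[3\tau/4,T]$ for a uniform $C_1$. Hence Lemma \ref{scale} applies at every $t_0\in[\tau,T]$ with $r=\min\{r_0,1/C_1\}$, and \eqref{high} is the assertion of the theorem.
\end{proof}

\begin{remark}\label{surfaces}
For $n=1$ equation \eqref{b3} has no diffusion term, and the theorem fails. Take a non-circular ellipse with arclength $\vartheta$ and curvature $\eta(\vartheta)<1$. Let $\zeta\not\equiv0$ be a bump function supported in an arc where $\eta'\neq0$. The normal graphs of $k^{-7/2}\zeta(\vartheta)\sin k\vartheta$ over the ellipse have curvatures $\eta_k(\vartheta)$, with $\eta_k\to\eta$ in $C^1$ and $\sup|\eta_k''|\to\infty$. For large $k$ we can write $\eta_k=\eta\circ\psi_k$, with diffeomorphisms $\psi_k$ tending to the identity in $C^1$. The enclosed flat domains are stationary Ricci flows. With $\gamma_k=\psi_k^*d\vartheta^2$ they satisfy the other hypotheses of Theorem \ref{main} uniformly in $k$, but $|\nabla^2\cA|$ is unbounded.
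\end{remark}

\begin{thebibliography}{99}

\bibitem{AA} R. Alexander and S. Alexander, \emph{Geodesics in Riemannian manifolds-with-boundary}, Indiana Univ. Math. J. \textbf{30} (1981), 481--488.

\bibitem{And90} M. T. Anderson, \emph{Convergence and rigidity of manifolds under Ricci curvature bounds}, Invent. Math. \textbf{102} (1990), 429--445.

\bibitem{And08} M. T. Anderson, \emph{On boundary value problems for Einstein metrics}, Geom. Topol. \textbf{12} (2008), 2009--2045.

\bibitem{AKKLT} M. Anderson, A. Katsuda, Y. Kurylev, M. Lassas and M. Taylor, \emph{Boundary regularity for the Ricci equation, geometric convergence, and Gel'fand's inverse boundary problem}, Invent. Math. \textbf{158} (2004), 261--321.

\bibitem{Chow} T.-K. A. Chow, \emph{Ricci flow on manifolds with boundary with arbitrary initial metric}, arXiv:2012.04430.

\bibitem{Cor} J. C. Cortissoz, \emph{Three-manifolds of positive Ricci curvature and convex weakly umbilic boundary}, arXiv:0704.2081.

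\bibitem{CM} J. C. Cortissoz and A. Murcia, \emph{The Ricci flow on surfaces with boundary}, arXiv:1209.2386.

\bibitem{G1} P. Gianniotis, \emph{The Ricci flow on manifolds with boundary}, J. Differential Geom. \textbf{104} (2016), 291--324; arXiv:1210.0813.

\bibitem{G2} P. Gianniotis, \emph{Boundary estimates for the Ricci flow}, Calc. Var. Partial Differential Equations \textbf{55} (2016); arXiv:1311.3162.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Ham} R. S. Hamilton, \emph{The formation of singularities in the Ricci flow}, Surveys in Differential Geometry, Vol. II, International Press, 1995, 7--136.

\bibitem{Jou} R. Jouttij\"arvi, \emph{Novel boundary conditions for the Ricci flow}, arXiv:2403.09169.

\bibitem{LSU} O. A. Lady\v{z}enskaja, V. A. Solonnikov and N. N. Ural'ceva, \emph{Linear and quasi-linear equations of parabolic type}, Transl. Math. Monographs, vol. 23, Amer. Math. Soc., 1968.

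\bibitem{Pul} A. Pulemotov, \emph{Quasilinear parabolic equations and the Ricci flow on manifolds with boundary}, J. Reine Angew. Math. \textbf{683} (2013), 97--118.

\bibitem{Shen} Y. Shen, \emph{On Ricci deformation of a Riemannian metric on manifold with boundary}, Pacific J. Math. \textbf{173} (1996), 203--221.

\bibitem{Shi} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. \textbf{30} (1989), 223--301.

\end{thebibliography}

\end{document}
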